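\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{A power lower bound for the number of eigenforms of weight $p+1$ modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulo a prime $p$, the cusp forms of weight $p+1$ and level one coincide with those of weight $2$ and level $p$. We prove that at least a constant times $p^{1/2}(\log p)^{-10/3}$ of the eigenforms in this space are pairwise incongruent modulo a prime above $p$, for every large $p$ and for each Atkin--Lehner sign. We also obtain a power lower bound for the newforms of level $p$ and any fixed even weight. The proofs replace the trace form of the Hecke algebra by a congruent matrix of class numbers whose determinant is non-zero and small. As applications, we count Galois representations ramified only at $p$, and we determine the primes $p$ for which all eigenforms of weight $p+1$ are congruent.
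\end{abstract}
\keywords{Modular forms modulo $p$, Hecke algebras, Hurwitz class numbers, trace formula}
\subjclass[2020]{11F33, 11F25, 11F37, 11F80}
\maketitle

\section{Introduction}
Ramanujan's $\Delta$-function and the newform of weight $2$ and level $11$ are linked by the congruence
\[
q\prod_{n\geq 1}(1-q^n)^{24}\equiv q\prod_{n\geq 1}(1-q^n)^2(1-q^{11n})^2\pmod{11},\qquad q=e^{2\pi iz}.
\]
Serre \cite[Th\'eor\`eme 11]{Serre} showed that this is the first case of a general fact. For every prime $p\geq 5$, the cusp forms with integer coefficients satisfy
\begin{equation}\label{eq_serre}
S_{p+1}(\SL_2(\Z),\Z)\bmod p\;=\;S_2(\Gamma_0(p),\Z)\bmod p
\end{equation}
as subspaces of $\F_p[[q]]$. Their common dimension is the genus $g=p/12+O(1)$ of $X_0(p)$.

Fix a prime $\fp$ above $p$ in the ring $\overline{\Z}$ of algebraic integers. Each of the two spaces contains $g$ normalized eigenforms in characteristic zero, but different eigenforms may have the same reduction modulo $\fp$. We ask how many different reductions there are. This is the weight $p+1$ case of the problem of counting the odd two-dimensional Galois representations modulo $p$ that are unramified outside $p$. That problem is discussed by Khare \cite{Khare}, and has been studied numerically by Centeleghe \cite{Centeleghe} and by Citro and Ghitza \cite{CG}. The data suggest that congruences are very rare. Calegari and Stein \cite{CS} report that $389$ is the only prime $p<50000$ dividing the discriminant of the Hecke algebra of $S_2(\Gamma_0(p))$.

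There is a classical way to limit such coincidences. If a non-singular integer matrix has corank $s$ modulo $p$, then $p^s$ is at most the absolute value of its determinant. For instance, Carlitz's estimate for Maillet's determinant \cite{Carlitz} bounds the index of irregularity in this way. Applied to the discriminant of the Hecke algebra, the argument needs that discriminant to be less than $p^g$. By the work of Ullmo \cite{Ullmo} and of Jorgenson and Kramer \cite{JK}, its size is $p^{(5/3+o(1))g}$, so nothing follows. In weight $(p+1)/2$ with $p\equiv 3\pmod 4$, the class group of $\Q(\sqrt{-p})$ supplies many eigenforms, but this construction is special to that weight. We are not aware of an earlier lower bound in weight $p+1$ that grows with $p$.

Our first result gives a power of $p$. A newform $f=\sum a_f(n)q^n$ in $S_2(\Gamma_0(p))$ has $a_f(p)=\pm1$, the negative of its Atkin--Lehner eigenvalue. For $\varepsilon\in\{\pm1\}$, let $\nu^{\varepsilon}(p)$ be the number of distinct reductions modulo $\fp$ of the newforms with $a_f(p)=\varepsilon$.

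\begin{theorem}[\textbf{Weight two}]\label{thm_main1}
There is an effective absolute constant $c>0$ such that, for every sufficiently large prime $p$ and both signs $\varepsilon$,
\[
\nu^{\varepsilon}(p)\geq \frac{c\,p^{1/2}}{(\log p)^{10/3}}.
\]
\end{theorem}

One expects that $\nu^{\varepsilon}(p)\sim p/24$. Theorem \ref{thm_main1} falls short of this, and the true order of growth remains open.

Our second result concerns higher weights. For even $k\geq 4$, let $\nu_k(p)$ be the number of distinct systems $(a_f(n)\bmod\fp)_{p\nmid n}$, where $f$ runs over the newforms in $S_k(\Gamma_0(p))$.

\begin{theorem}[\textbf{Higher weight}]\label{thm_main2}
For each even $k\geq 4$ there is a constant $c_k>0$ such that, for every sufficiently large prime $p$,
\[
\nu_k(p)\geq \frac{c_k\,p^{2/(2k+1)}}{(\log p)^{2}}.
\]
\end{theorem}

The proofs use only a part of the trace form, namely the matrix $(\Tr T_mT_n)$ indexed by certain primes $m,n\leq R$. The identity term of the trace formula contributes a large multiple of $p$ to the diagonal, and we delete it. This does not change the matrix modulo $p$. It also guarantees a non-zero determinant, because the deleted term has a denominator whereas the traces are integers. In weight two, the remaining entries are controlled by two quantities. The first is a coefficient of the product of a theta function with a twist of Zagier's class number series, and we estimate it in mean square. The second is the Hurwitz class number $H(4pmn)$. Dirichlet's formula writes the matrix of these numbers as a sum of matrices of rank one, and this allows $R$ to be almost as large as $p^{1/2}$.

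By \eqref{eq_serre}, Theorem \ref{thm_main1} has the following consequences in level one.

\begin{corollary}\label{coro_level1}
Let $p$ be a sufficiently large prime, let $\varepsilon\in\{\pm1\}$, and put $B=c\,p^{1/2}(\log p)^{-10/3}$.
\begin{enumerate}
\item There are at least $B$ normalized eigenforms in $S_{p+1}(\SL_2(\Z))$ that are pairwise incongruent modulo $\fp$ and whose $p$-th coefficient is congruent to $\varepsilon$.
\item The newforms in $S_2(\Gamma_0(p))$ with $a_f(p)=\varepsilon$ give at least $B$ pairwise non-isomorphic irreducible representations
$\operatorname{Gal}(\overline{\Q}/\Q)\to\GL_2(\overline{\F}_p)$,
unramified outside $p$ and with cyclotomic determinant.
\end{enumerate}
\end{corollary}

For a matrix of size two the argument can be carried out by hand, and it gives a statement for all primes.

\begin{corollary}\label{coro_small}
For every prime $p\geq 23$, there are two normalized eigenforms in $S_{p+1}(\SL_2(\Z))$ whose second coefficients are incongruent modulo $\fp$. Hence the normalized cuspidal eigenforms of weight $p+1$ form exactly one congruence class if and only if $p\in\{11,17,19\}$.
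\end{corollary}

The two theorems and Corollary \ref{coro_level1} are proved in Section \ref{section_2}. Section \ref{section_ex} contains a numerical example and the proof of Corollary \ref{coro_small}, which uses the table in the appendix.

\section{Proof of results}\label{section_2}
We begin with some linear algebra. For a real $r\times r$ matrix $M$, let $\|M\|_*$ be the sum of its singular values. This is a norm, and it has the following properties.
\begin{enumerate}
\item For a column vector $v$ we have $\|vv^{t}\|_*=|v|^2$. For a diagonal matrix $M$ we have $\|M\|_*=\sum_i|M_{ii}|$.
\item By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_frob}
\|M\|_*\leq r^{1/2}\Big(\sum_{i,j}M_{ij}^2\Big)^{1/2}\leq r^{3/2}\max_{i,j}|M_{ij}|.
\end{equation}
\item By the inequality of arithmetic and geometric means, $|\det M|\leq(\|M\|_*/r)^r$.
\end{enumerate}

\begin{lemma}\label{lemma_det}
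Let $p\geq 3$, and let $x_1,\ldots,x_s\in\overline{\Z}^{\,r}$ be column vectors having at most $\nu$ distinct reductions modulo $\fp$. Let $A$ be an $r\times r$ integer matrix and $u$ an integer. Suppose that
\[
A\equiv u\sum_{i=1}^s x_ix_i^{t}\pmod{\fp},\qquad \det A\neq 0,\qquad \|A\|_*\leq \frac{rp}{3}.
\]
Then $\nu\geq r/\log p$.
\end{lemma}
\begin{proof}
We may assume that $\nu<r$. After collecting the vectors with equal reductions, we see that $A$ modulo $\fp$ is a sum of at most $\nu$ matrices of rank at most one. Hence $A$ has rank at most $\nu$ over $\F_p$, and its Smith normal form shows that $p^{r-\nu}$ divides $\det A$. Therefore
\[
p^{r-\nu}\leq|\det A|\leq (p/3)^r,
\]
which gives $\nu\log p\geq r\log 3\geq r$.
\end{proof}

Let $H(D)$ be the Hurwitz class number, with $H(0)=-1/12$ and $H(D)=0$ for $D\equiv1,2\pmod 4$. Put $\delta(n)=1$ if $n$ is a square and $\delta(n)=0$ otherwise, and define
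\[
\sigma(n)=\sum_{d\mid n}d,\qquad \lambda(n)=\sum_{d\mid n}\min(d,n/d),\qquad
E(n)=\sum_{t^2\leq 4n}\leg{t^2-4n}{p}H(4n-t^2).
\]
The Kronecker--Hurwitz relation is
\begin{equation}\label{eq_KH}
\sum_{t^2\leq 4n}H(4n-t^2)=2\sigma(n)-\lambda(n).
\end{equation}
We write $\Tr^{\varepsilon}$ for the trace on the subspace of $S_2(\Gamma_0(p))$ where $U_p=\varepsilon$.

\begin{lemma}\label{lemma_trace}
Let $p\geq5$ and $1\leq n<p/4$. On $S_2(\Gamma_0(p))$ we have
\begin{equation}\label{eq_traces}
\Tr T_n=\frac{p}{12}\delta(n)-\frac12E(n)-\frac12\lambda(n),\qquad
\Tr U_pT_n=\frac12H(4pn)-\sigma(n).
\end{equation}
Consequently $24\Tr^{\varepsilon}T_n=p\,\delta(n)+C^{\varepsilon}(n)$, where
\begin{equation}\label{eq_C}
C^{\varepsilon}(n)=-6E(n)-6\lambda(n)+6\varepsilon H(4pn)-12\varepsilon\sigma(n).
\end{equation}
\end{lemma}
\begin{proof}
Eichler's trace formula \cite[Proposition 1.9 and \S5]{Gross} states that for all $N\geq1$, with $T_p=U_p$,
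\[
\Tr T_N+\sum_{d\mid N,\ p\nmid d}d=\sum_{t^2\leq4N}H_p(4N-t^2).
\]
Here $H_p(0)=(p-1)/24$, and $H_p(D)=\frac12\left(1-\leg{-D}{p}\right)H(D)$ when $p^2\nmid D$. No other values of $H_p$ will occur.

For $N=n$, the right-hand side equals
\[
\frac{p}{12}\delta(n)+\frac12\sum_{t^2\leq4n}H(4n-t^2)-\frac12E(n),
\]
and \eqref{eq_KH} gives the first formula. For $N=pn$, every $t$ in the sum has $|t|<p$. If $t\neq0$, then $t^2-4pn$ is a non-zero square modulo $p$, so the corresponding term vanishes. The term $t=0$ equals $\frac12H(4pn)$, which gives the second formula. Finally, $\Tr^{\varepsilon}T_n=\frac12(\Tr T_n+\varepsilon\Tr U_pT_n)$.
\end{proof}

Next we estimate $E(n)$ on average. Write $z=x+iy$, and let
\[
\theta(z)=\sum_{t\in\Z}q^{t^2},\qquad \mathcal{H}^{+}(z)=\sum_{D\geq0}H(D)q^D.
\]
For a function $F$ of period $1$ on the upper half-plane, we set
\[
\|F\|_{s,y}=\left(\int_0^1|F(x+iy)|^s\,dx\right)^{1/s}.
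\]

\begin{lemma}\label{lemma_norms}
For $0<y\leq1$ we have
\[
\|\theta\|_{4,y}\ll\left(y^{-1}\log(2/y)\right)^{1/4},\qquad
\|\mathcal{H}^{+}\|_{4/3,y}\ll\left(y^{-1}\log(2/y)\right)^{3/4}.
\]
\end{lemma}
\begin{proof}
Let $\hgt(z)=\max_{\gamma\in\SL_2(\Z)}\operatorname{Im}\gamma z$. If $\hgt(z)>1\geq y$, then the maximum is attained by a matrix whose bottom row $(c,d)$ satisfies $1\leq c\leq y^{-1/2}$. Thus
\begin{equation}\label{eq_height}
\int_0^1\hgt(x+iy)\,dx\leq1+\sum_{c\leq y^{-1/2}}\ \sum_{d\bmod c}\int_{\mathbb{R}}\frac{y\,dx}{(cx+d)^2+c^2y^2}
=1+\sum_{c\leq y^{-1/2}}\frac{\pi}{c}\ll\log\frac2y.
\end{equation}
Suppose that a continuous function $F$ transforms with weight $\kappa>0$ on $\Gamma_0(4)$ and is bounded at every cusp. Then $y^{\kappa/2}|F(z)|$ is invariant under $\Gamma_0(4)$ and is $O(\hgt(z)^{\kappa/2})$. By \eqref{eq_height},
\begin{equation}\label{eq_general}
\|F\|_{2/\kappa,y}\ll\left(y^{-1}\log(2/y)\right)^{\kappa/2}.
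\end{equation}
Taking $F=\theta$ proves the first assertion.

By a theorem of Zagier (\cite{Zagier}, \cite[Chapter 2]{HZ}), the function
\[
\mathcal{H}(z)=\mathcal{H}^{+}(z)+\frac{1}{8\pi\sqrt y}+\frac{1}{4\sqrt{\pi}}\sum_{n\geq1}n\,\Gamma\!\left(-\tfrac12,4\pi n^2y\right)q^{-n^2}
\]
transforms with weight $3/2$ on $\Gamma_0(4)$ and is bounded at every cusp. So \eqref{eq_general} applies to $\mathcal{H}$ with $\kappa=3/2$. Since $\Gamma(-\frac12,w)\leq2w^{-1/2}e^{-w}$, Parseval's identity gives
\[
\|\mathcal{H}-\mathcal{H}^{+}\|_{4/3,y}^2\leq\|\mathcal{H}-\mathcal{H}^{+}\|_{2,y}^2\ll y^{-1}\sum_{n\geq0}e^{-4\pi n^2y}\ll y^{-3/2}.
\]
The second assertion follows.
\end{proof}

\begin{proposition}\label{prop_meansquare}
For every odd prime $p$ and $2\leq X\leq p$,
\[
\sum_{n\leq X}E(n)^2\ll X^2p^{1/2}(\log p)^3,
\]
with an absolute implied constant.
\end{proposition}
\begin{proof}
Let $y=1/X$ and $G(z)=\sum_{D\geq0}\leg{-D}{p}H(D)q^D$. The coefficient of $q^{4n}$ in $\theta G$ is $E(n)$. By Parseval's identity and H\"older's inequality,
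\begin{equation}\label{eq_holder}
\sum_{n\leq X}E(n)^2\ll\|\theta G\|_{2,2y}^2\leq\|\theta\|_{4,2y}^2\,\|G\|_{4,2y}^2.
\end{equation}
On $\mathbb{R}/\Z$, the function $G(\,\cdot\,+2iy)$ is the convolution of $\mathcal{H}^{+}(\,\cdot\,+iy)$ with
\[
K(x)=\sum_{D\geq0}\leg{-D}{p}e^{2\pi iD(x+iy)}.
\]
We expand the Legendre symbol by means of a Gauss sum and then sum the geometric series. As $y^{-1}\leq p$, this yields
\[
|K(x)|\leq p^{-1/2}\sum_{a\bmod p}\frac{1}{|1-e^{2\pi i(x+a/p+iy)}|}\ll p^{-1/2}\left(y^{-1}+p\log p\right)\ll p^{1/2}\log p.
\]
Hence convolution with $K$ has norm $O(p^{1/2}\log p)$ from $L^1$ to $L^{\infty}$. It has norm at most $1$ on $L^2$, because the Fourier coefficients of $K$ have absolute value at most $1$. By the Riesz--Thorin theorem, it has norm $O(p^{1/4}(\log p)^{1/2})$ from $L^{4/3}$ to $L^4$. Lemma \ref{lemma_norms} now gives
\[
\|G\|_{4,2y}\ll p^{1/4}(\log p)^{1/2}(X\log p)^{3/4},\qquad \|\theta\|_{4,2y}\ll(X\log p)^{1/4}.
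\]
Inserting these bounds in \eqref{eq_holder} proves the proposition.
\end{proof}

The other large term in \eqref{eq_C} is $H(4pn)$. For this term, the next proposition saves a factor $r^{1/2}$ over \eqref{eq_frob}.

\begin{proposition}\label{prop_classmatrix}
Suppose that $4R^2<p$, and let $\mathcal{Q}$ be a set of $r\geq 1$ primes $m\leq R$ with $m\equiv1\pmod 8$. Then $H(4p)\ll p^{1/2}\log p$, and
\[
\big\|\,(H(4pmn))_{m,n\in\mathcal{Q}}\,\big\|_*\ll rR\,p^{1/2}\log p.
\]
\end{proposition}
\begin{proof}
Let $d>3$ be squarefree with $d\equiv p\pmod 8$. Dirichlet's class number formula gives
\[
H(4d)=\frac{2\kappa\sqrt d}{\pi}\sum_{\substack{j\geq1\\ j\text{ odd}}}\leg{-d}{j}\frac1j,\qquad
\kappa=\begin{cases}1&\text{if }p\equiv1\pmod4,\\ 4/3&\text{if }p\equiv3\pmod 8,\\ 2&\text{if }p\equiv7\pmod8.\end{cases}
\]
The character in this series is non-principal and has period $4d$. If $4d<p^2$, partial summation shows that the terms with $j>p^3$ contribute $O(1)$ to $H(4d)$. The choice $d=p$ gives the bound for $H(4p)$.

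For odd $j$, let $v_j$ be the column vector $\left(\sqrt m\leg{m}{j}\right)_{m\in\mathcal{Q}}$, and put
\[
M=\frac{2\kappa\sqrt p}{\pi}\sum_{\substack{j\leq p^3\\ j\text{ odd}}}\leg{-p}{j}\frac{v_jv_j^{t}}{j}.
\]
Since $|v_j|^2\leq rR$, we have $\|M\|_*\ll rRp^{1/2}\log p$. For $m\neq n$, the choice $d=pmn$ shows that $H(4pmn)=M_{mn}+O(1)$. By \eqref{eq_frob}, these errors contribute $O(r^{3/2})$ to the norm.

On the diagonal we have $M_{mm}\ll Rp^{1/2}\log p$ and
\[
H(4pm^2)=\left(m+1-\leg{-p}{m}\right)H(4p)\ll Rp^{1/2}\log p.
\]
Correcting the diagonal therefore costs $O(rRp^{1/2}\log p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main1}]
Let $0<\eta<1$ be an absolute constant to be chosen below, and put
\[
R=\eta\,p^{1/2}(\log p)^{-4/3}.
\]
Let $\mathcal{Q}$ be the set of primes $m\leq R$ with $m\equiv1\pmod{24}$, and let $r=\#\mathcal{Q}$. When $p$ is large in terms of $\eta$, we have $4R^2<p$ and $r\asymp R/\log p$. The implied constants here and below do not depend on $\eta$.

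With $\delta_{mn}$ the Kronecker delta, define an integer matrix $A$ by
\[
A_{mn}=24\Tr^{\varepsilon}(T_mT_n)-p(m+1)\delta_{mn},\qquad m,n\in\mathcal{Q}.
\]
We check the three hypotheses of Lemma \ref{lemma_det}.

First, for each newform $f$ with $a_f(p)=\varepsilon$, let $x_f=(a_f(m))_{m\in\mathcal{Q}}$. These vectors have at most $\nu^{\varepsilon}(p)$ distinct reductions, and
\[
A\equiv24\sum_fx_fx_f^{t}\pmod{\fp}.
\]

Second, the traces are integers and every $m\in\mathcal{Q}$ is congruent to $1$ modulo $3$. Hence $A$ is congruent modulo $3$ to $p$ times the identity matrix, and $\det A\neq0$.

Third, the Hecke relations read $T_mT_n=T_{mn}+m\delta_{mn}$. By Lemma \ref{lemma_trace},
\[
A_{mn}=C^{\varepsilon}(mn)+m\,C^{\varepsilon}(1)\,\delta_{mn}.
\]
We bound the contribution of each term of \eqref{eq_C}. An integer has at most two representations as $mn$ with $m,n\in\mathcal{Q}$. So \eqref{eq_frob} and Proposition \ref{prop_meansquare} with $X=R^2$ give
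\[
\|(E(mn))\|_*\ll r^{1/2}R^2p^{1/4}(\log p)^{3/2}\ll rR^{3/2}p^{1/4}(\log p)^2=\eta^{3/2}rp.
\]
We have $\lambda(mn)\leq2+2R$ and $\sigma(mn)=(m+1)(n+1)-m\delta_{mn}$, so that
\[
\|(\lambda(mn))\|_*+\|(\sigma(mn))\|_*\ll r^{3/2}R+rR^2\ll rR^2.
\]
By Proposition \ref{prop_classmatrix}, both the matrix $(H(4pmn))$ and the diagonal matrix $(mC^{\varepsilon}(1)\delta_{mn})$ have norm $O(rRp^{1/2}\log p)$. Adding these estimates, we obtain
\[
\|A\|_*\ll rp\left(\eta^{3/2}+(\log p)^{-1/3}\right).
\]
If $\eta$ is small enough and $p$ is large enough, then $\|A\|_*\leq rp/3$. Lemma \ref{lemma_det} gives
\[
\nu^{\varepsilon}(p)\geq\frac{r}{\log p}\gg\frac{\eta\, p^{1/2}}{(\log p)^{10/3}}.
\]
All the estimates used are effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main2}]
In this proof traces are taken on $S_k(\Gamma_0(p))$, and implied constants may depend on $k$. For $n<p/4$, the Eichler--Selberg formula \cite[Theorem 2.2]{SV} reads
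\begin{align*}
\Tr T_n={}&\frac{(k-1)(p+1)}{12}\,n^{k/2-1}\delta(n)-\sum_{d\mid n}\min(d,n/d)^{k-1}\\
&-\frac12\sum_{t^2<4n}\frac{\rho^{k-1}-\overline{\rho}^{\,k-1}}{\rho-\overline{\rho}}\left(1+\leg{t^2-4n}{p}\right)H(4n-t^2),
\end{align*}
where $\rho$ and $\overline{\rho}$ are the roots of $Y^2-tY+n$. The quotient in the last sum has absolute value at most $(k-1)n^{k/2-1}$. It follows from \eqref{eq_KH} that
\begin{equation}\label{eq_tracek}
\Tr T_n=\frac{(k-1)p}{12}\,n^{k/2-1}\delta(n)+O\left(n^{k/2-1}\sigma(n)\right).
\end{equation}

Take $R=p^{2/(2k+1)}$. Let $\mathcal{Q}$ be the set of primes $m\leq R$ with $m\equiv1\pmod4$, and let $r=\#\mathcal{Q}\asymp R/\log p$. Define
\[
A_{mn}=6\Tr(T_mT_n)-(k-1)\,p\,m^{k-2}\,\frac{m+1}{2}\,\delta_{mn},\qquad m,n\in\mathcal{Q}.
\]
The integer subtracted on the diagonal is odd. Thus $A$ is the identity matrix modulo $2$, and $\det A\neq0$. Since $T_mT_n=T_{mn}+m^{k-1}\delta_{mn}$, that integer cancels the main terms coming from \eqref{eq_tracek}, and $A_{mn}\ll R^k$. By \eqref{eq_frob},
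\[
\|A\|_*\ll r^{3/2}R^k\ll rp(\log p)^{-1/2}.
\]
Finally, $A\equiv6\sum x_fx_f^t\pmod{\fp}$, where $f$ runs over a basis of eigenforms for the $T_n$ with $p\nmid n$, and $x_f$ is the vector of eigenvalues of the $T_m$ with $m\in\mathcal{Q}$. The oldforms supply at most $\dim S_k(\SL_2(\Z))$ different vectors. For large $p$, Lemma \ref{lemma_det} therefore yields
\[
\nu_k(p)+\dim S_k(\SL_2(\Z))\geq\frac{r}{\log p}\gg\frac{p^{2/(2k+1)}}{(\log p)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro_level1}]
The formulas for the Hecke operators on $q$-expansions in weights $2$ and $p+1$ agree modulo $p$, with $U_p$ corresponding to $T_p$. By \eqref{eq_serre} and the Deligne--Serre lifting lemma \cite[Lemme 6.11]{DS}, every newform in $S_2(\Gamma_0(p))$ is congruent modulo $\fp$ to a normalized eigenform in $S_{p+1}(\SL_2(\Z))$. This proves (1).

The semisimple representation modulo $\fp$ attached to a newform $f\in S_2(\Gamma_0(p))$ is unramified outside $p$ and has cyclotomic determinant. Its trace at a Frobenius element for a prime $m\neq p$ is $a_f(m)\bmod\fp$. Two incongruent newforms with the same $a_f(p)$ are incongruent at some prime $m\neq p$, so their representations are not isomorphic. Mazur \cite[Chapter II, \S\S9 and 14]{Mazur} proved that a residual representation of a newform of weight $2$ and level $p$ can be reducible only if its characteristic divides the numerator of $(p-1)/12$. Our representations have characteristic $p$, so they are irreducible. This proves (2).
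\end{proof}

\section{Examples}\label{section_ex}
\subsection{The prime $37$}
The space $S_2(\Gamma_0(37))$ has one newform of each sign:
\[
f^{+}=q+q^3-2q^4+\cdots,\qquad f^{-}=q-2q^2-3q^3+2q^4+\cdots.
\]
The quantities in Lemma \ref{lemma_trace} take the following values.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccccc}
\toprule
$n$&$E(n)$&$\lambda(n)$&$\sigma(n)$&$H(148n)$&$C^{+}(n)$&$C^{-}(n)$\\
\midrule
$1$&$7/6$&$1$&$1$&$2$&$-13$&$-13$\\
$2$&$2$&$2$&$3$&$10$&$0$&$-48$\\
$3$&$2$&$2$&$4$&$16$&$24$&$-72$\\
$4$&$13/6$&$4$&$7$&$6$&$-85$&$11$\\
\bottomrule
\end{tabular}
\end{center}
In each row $24a_{f^{\pm}}(n)=37\delta(n)+C^{\pm}(n)$. The number $C^{\pm}(n)$ is prime to $3$ exactly when $n$ is a square. This is the property behind the non-vanishing of $\det A$ in the proof of Theorem \ref{thm_main1}.

\subsection{The operator $T_2$}
We now apply the same reasoning to the two operators $1$ and $T_2$.

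\begin{proof}[Proof of Corollary \ref{coro_small}]
Let $p\geq17$, and abbreviate $\chi_D=\leg{-D}{p}$. We use \eqref{eq_traces} for $n=1,2,4$, together with $T_2^2=T_4+2$ and
\[
H(3)=\tfrac13,\quad H(4)=\tfrac12,\quad H(7)=H(8)=1,\quad H(12)=\tfrac43,\quad H(15)=2,\quad H(16)=\tfrac32.
\]
On $S_2(\Gamma_0(p))$ this gives, modulo $p$,
\begin{align*}
-12\Tr 1&\equiv3\chi_4+4\chi_3+6,\\
-2\Tr T_2&\equiv\chi_4+2\chi_7+\chi_8+2,\\
-4\Tr T_2^2&\equiv5\chi_4+8\chi_3+4\chi_7+8\chi_{15}+12.
\end{align*}
Suppose that all eigenvalues of $T_2$ are congruent modulo $\fp$. Then $\Tr1\cdot\Tr T_2^2\equiv(\Tr T_2)^2$, and so $p$ divides
\begin{equation}\label{eq_Dp}
D_p=(3\chi_4+4\chi_3+6)(5\chi_4+8\chi_3+4\chi_7+8\chi_{15}+12)-12(\chi_4+2\chi_7+\chi_8+2)^2.
\end{equation}
The $32$ possible values of $D_p$ are listed in the appendix, with one column for each class of $p$ modulo $12$. The only primes $p\geq17$ that divide an entry in their own column are $17$, $19$, $29$ and $59$. For $p=29$ we have $(\chi_7,\chi_8,\chi_{15})=(1,-1,-1)$, so $D_{29}=-167$. For $p=59$ we have $\chi_7=-1$, whereas the entry $-59$ requires $\chi_7=1$. Thus $p\nmid D_p$ for every $p\geq23$, and $T_2$ has two incongruent eigenvalues. We pass to weight $p+1$ as in the proof of Corollary \ref{coro_level1}.

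For $p<23$, the space $S_{p+1}(\SL_2(\Z))$ has dimension one if $p\in\{11,17,19\}$, and it is zero otherwise.
\end{proof}

The two exceptional values $D_{17}=17$ and $D_{19}=7\cdot19$ agree with the fact that $X_0(17)$ and $X_0(19)$ have genus one.

\appendix
\section{The values of $D_p$}
The table gives the integer \eqref{eq_Dp} in factored form.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccc}
\toprule
&\multicolumn{4}{c}{$p\bmod 12$}\\
$(\chi_7,\chi_8,\chi_{15})$&$1$&$5$&$7$&$11$\\
\midrule
$(+,+,+)$&$7^2$&$-3\cdot109$&$-3$&$-7\cdot29$\\
$(+,+,-)$&$-3\cdot53$&$-11\cdot37$&$-5\cdot23$&$-11\cdot17$\\
$(+,-,+)$&$17^2$&$-3\cdot29$&$3\cdot47$&$-59$\\
$(+,-,-)$&$3^4$&$-167$&$29$&$-43$\\
$(-,+,+)$&$7\cdot47$&$17$&$7\cdot19$&$-3$\\
$(-,+,-)$&$11^2$&$-3^2\cdot7$&$3\cdot7$&$13$\\
$(-,-,+)$&$13\cdot29$&$5\cdot13$&$5\cdot17$&$-3\cdot17$\\
$(-,-,-)$&$13^2$&$-3\cdot5$&$-3^3$&$-5\cdot7$\\
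\bottomrule
\end{tabular}
\end{center}

\end{document}
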